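\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\title[A varying phenomenon]{A varying phenomenon for quadratic differentials in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in large genus $g$, the non-hyperelliptic component of every stratum of quadratic differentials with at most $g^{1/100}$ poles contains two Teichm\"uller curves with different sums of Lyapunov exponents. In particular, apart from the hyperelliptic ones, only finitely many components of strata of holomorphic quadratic differentials are non-varying. The proof compares the Siegel--Veech constants of two families of covers of the pillowcase.
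\end{abstract}

\maketitle

\section{Introduction}

The area Siegel--Veech constant of a flat surface measures the quadratic growth of the number of its closed geodesics. We ask when it is determined by the orders of the singularities. The question can equally be asked of Lyapunov exponents. Indeed, consider a Teichm\"uller curve in a stratum $\Q(d_1,\dots,d_\ell)$ of quadratic differentials. A.~Eskin, M.~Kontsevich and A.~Zorich~\cite[Theorem~2]{EKZ} proved that its Siegel--Veech constant $c$ and the sum $L^+$ of the non-negative exponents of its Hodge bundle satisfy
\begin{equation}\label{eq:EKZ}
L^+=\kappa+\frac{\pi^2}{3}\,c,\qquad \kappa=\frac1{24}\sum_{i=1}^{\ell}\frac{d_i(d_i+4)}{d_i+2}.
\end{equation}
A component of a stratum is \emph{non-varying} if $L^+$, or equivalently $c$, takes the same value on all its Teichm\"uller curves. Otherwise it is \emph{varying}.

Kontsevich and Zorich noticed the first non-varying strata in computer experiments. Strata of genus zero and hyperelliptic components are non-varying by~\cite{EKZ}. D.~Chen and M.~M\"oller~\cite{CM1}, and F.~Yu and K.~Zuo~\cite{YZ}, found further non-varying strata of Abelian differentials, all in genus at most five. For quadratic differentials, Chen and M\"oller~\cite{CM2} found two infinite series in genus one and finitely many examples in genus two, three and four; see also~\cite{CY}.

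The converse problem is to show that the phenomenon is confined to low genus. For Abelian differentials it was raised in~\cite{CM1}. Chen and H.~Larson~\cite{CL} considered strata that contain hyperelliptic differentials, and the problem was recently solved in full~\cite{NV}: in genus at least six, every non-hyperelliptic component is varying.

This does not decide the quadratic case, because orientation double covers form a proper subvariety of their Abelian stratum. As far as we know, strata of quadratic differentials have been shown to vary only by individual computations, as in~\cite{CM2}, or through special covers that need a special signature, such as those of J.~Grivaux and P.~Hubert~\cite{GH}. Our result puts no condition on the zeros.

\begin{theo}\label{theo:main}
There is $g_0$ with the following property. If $g\ge g_0$, the non-hyperelliptic component of every stratum of quadratic differentials of genus $g$ with at most $g^{1/100}$ poles is varying.

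In particular, for each $p\ge0$, only finitely many non-hyperelliptic components with $p$ poles are non-varying.
\end{theo}

The case $p=0$ settles the finiteness problem for holomorphic quadratic differentials. The theorem is not a complete classification: we do not compute $g_0$, and we do not treat strata with more than $g^{1/100}$ poles.

\subsection{Two families of pillowcase covers}

Let $\Q$ be the non-hyperelliptic component of $\Q(d_1,\dots,d_\ell)$, and let $n=2g-2+\ell$ be its dimension. Consider the surfaces of $\Q$ that cover the pillowcase, without branching outside the four corners, and with all singularities over one given corner. The degree of such a cover is even and at least $2n$. Let $L_0$ and $L_1$ be the averages of $L^+$ over the covers of degree $2n$ and $2n+2$, each cover being weighted by the inverse of its number of automorphisms.

\begin{theo}\label{theo:gap}
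Suppose that $\Q$ has $p\le n^{1/100}$ poles and that $n$ is large. Then both families are non-empty, and
\[
L_0-L_1=\frac{4\log n+p^2+O(p+1)}{16\,n^2},
\]
with an absolute implied constant.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We have $n\ge g$, and $p^2+O(p+1)$ is bounded below. Hence $L_0>L_1$ for large $g$. Both numbers are averages of values of $L^+$ on Teichm\"uller curves in $\Q$, so $\Q$ is varying. The last assertion follows because only finitely many strata have a given genus and a given number of poles.
\end{proof}

\subsection{Strategy of the proof}

Our argument shares a step with one of A.~Pardo~\cite{Pa}. He takes several double covers of a surface of genus zero and splits their Siegel--Veech constants according to the monodromy of core curves. He then eliminates the unknown terms by inverting a matrix, which is essentially the character table of $(\Z/2\Z)^2$. In his case this proves that a certain constant does not vary.

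We also split Siegel--Veech constants according to monodromy, but to prove variation. The base is the pillowcase, and we expand in the characters of the symmetric group. This expresses $L_0$ and $L_1$ as a universal term plus corrections that depend on the signature. The corrections are much larger than the gap in Theorem~\ref{theo:gap}, and we never compute most of them. They are eliminated by subtracting one family from the other. The universal term comes from the product of two random involutions. Its increment contains a harmonic sum, which gives the $\log n$.

Counting pillowcase covers by characters goes back to A.~Eskin and A.~Okounkov~\cite{EO}, and E.~Goujard and M.~M\"oller~\cite{GM} added Siegel--Veech weights. Our way of discarding characters of large dimension follows work on random surfaces by A.~Gamburd~\cite{Ga} and by S.~Chmutov and B.~Pittel~\cite{CP}.

\subsection{Structure of the paper}

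The results we quote are stated in \S\ref{sect:background}. In \S\ref{sect:covers} we define the two families and compare them, allowing covers that are disconnected or lie outside $\Q$. In \S\ref{sect:exceptional} we remove those covers and prove Theorem~\ref{theo:gap}.

\section{Background}\label{sect:background}

All implied constants are absolute. We write $u_m=4^{-m}\binom{2m}{m}$, so that $u_m$ decreases and $u_m\asymp m^{-1/2}$.

\subsection{Flat surfaces}

The stratum $\Q(d_1,\dots,d_\ell)$, where $d_i\in\{-1,1,2,\dots\}$ and $\sum d_i=4g-4$, consists of the quadratic differentials with singularities of these orders that are not squares of Abelian differentials. A singularity of order $d$ has cone angle $(d+2)\pi$.

A component is \emph{hyperelliptic} if all its members are pulled back from the sphere by a map of degree two. By E.~Lanneau~\cite{La}, a stratum of genus $g\ge5$ has exactly one non-hyperelliptic component, and it can have a hyperelliptic component only if $\ell\le4$.

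\subsection{Counting problem}

For a surface $X$ of area one, let $N(X,R)$ be the total area of its cylinders of circumference at most $R$. Suppose that the $\PSL(2,\R)$-orbit of $X$ is closed. By the Siegel--Veech formula~\cite{Ve}, the mean of $N(\cdot,R)$ over the orbit equals $c(X)\pi R^2$ for every $R$. This defines the constant in~\eqref{eq:EKZ}.

\subsection{Characters of the symmetric group}

Let $\chi_\lambda$ be the irreducible characters of $\Sym_D$, and let $a_k(\sigma)$ be the number of $k$-cycles of $\sigma$. A \emph{matching} is an involution without fixed points, and $\iota$ denotes any matching. We use three estimates.

\begin{enumerate}
\item[(C1)] If $D=2m$, then $\chi_\lambda(\iota)^2\le\chi_\lambda(1)/u_m$. This is due to S.~Fomin and N.~Lulov~\cite{FL}.

\item[(C2)] If $D$ is large and at most $D^{1/12}+2$ points lie on cycles of $\sigma$ of length one or two, then $|\chi_\lambda(\sigma)|\le\chi_\lambda(1)^{2/5}$.

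This is a case of a theorem of M.~Larsen and A.~Shalev~\cite[Theorem~1.1]{LS}. It states that $|\chi_\lambda(\sigma)|\le\chi_\lambda(1)^{E+o(1)}$ uniformly, where $E=\sum e_k/k$ and $D^{e_1+\dots+e_k}$ is the larger of $1$ and the number of points on cycles of length at most $k$. In our case $E\le 7/18+o(1)$.

\item[(C3)] For fixed $s>0$ and $r$, the sum of $\chi_\lambda(1)^{-s}$ over all $\lambda$ whose first row and first column have length at most $D-r$ is $O_{r,s}(D^{-rs})$. See~\cite[Proposition~4.2]{Ga}.
\end{enumerate}

We also use character polynomials~\cite[\S I.7, Example~14]{Ma}. Let $x_k$ be the power sums, $s_\mu$ the Schur functions and $\langle\ ,\ \rangle$ the Hall product. If $|\mu|=r$ and $D\ge2r$, then the character of the partition $(D-r,\mu)$ is
\begin{equation}\label{eq:charpoly}
P_\mu(a_1,a_2,\dots)=\Big\langle s_\mu,\ e^{-\sum_k x_k/k}\prod_k(1+x_k)^{a_k}\Big\rangle .
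\end{equation}
If $a_k$ is given weight $k$, all monomials of $P_\mu$ have weight at most $r$.

\section{Siegel--Veech constants of pillowcase covers}\label{sect:covers}

\subsection{Coverings}

Let $Y\in\Q(-1^4)$ be the quotient of the square torus by $\pm1$, scaled to area one. Its corners are $o_0,\dots,o_3$. Here $o_0$ is the image of the origin, and the horizontal core curve separates $o_0,o_1$ from $o_2,o_3$. The group $\PSL(2,\Z)$ acts affinely on $Y$, fixing $o_0$ and permuting the other corners. By~\eqref{eq:EKZ}, $c(Y)=3/(2\pi^2)$.

Given a partition $\tau$ of $2m$, fix $\sigma_0\in\Sym_{2m}$ of cycle type $\tau$ and put
\[
\T(\tau)=\{(\sigma_1,\sigma_2,\sigma_3)\ \text{matchings}:\ \sigma_0\sigma_1\sigma_2\sigma_3=1\}.
\]
Each triple defines a cover of $Y$, possibly disconnected, with monodromy $\sigma_i$ around $o_i$. The pulled-back differential is regular over $o_1,o_2,o_3$, and each $k$-cycle of $\sigma_0$ gives a point of order $k-2$. The monodromy of the horizontal core curve is $\alpha=\sigma_2\sigma_3$.

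Let $\ell(\tau)$ be the number of parts of $\tau$. Taking signs shows that $\T(\tau)$ is empty unless $\ell(\tau)\equiv m\pmod 2$. A connected cover of genus $h$ has $m=2h-2+\ell(\tau)$.

The two families of Theorem~\ref{theo:gap} come from the partitions
\[
\nu=(d_1+2,\dots,d_\ell+2)\ \text{ of } 2n,\qquad \nu^+=\nu\cup(2)\ \text{ of } 2n+2 .
\]
The partition $\nu$ has $p$ parts equal to $1$ and none equal to $2$.

\subsection{Monodromy and Siegel--Veech constants}

For a permutation $\alpha$, let
\[
S(\alpha)=\sum_k \frac{a_k(\alpha)}{k}.
\]
In degree two, $S$ takes the values $2$ and $1/2$, which are the factors used in~\cite{Pa}. The next lemma is the version of that rule in arbitrary degree; compare~\cite[Theorem~4]{EKZ} and~\cite{GM}.

\begin{lemm}\label{lemm:lift}
Let $X\to Y$ be a connected cover as above. Then $c(X)/c(Y)$ is the mean of $S(\alpha)$ over the $\PSL(2,\Z)$-orbit of the cover. Consequently, $L^+-\kappa$ is half of this mean.
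\end{lemm}

\begin{proof}
Let $D$ be the degree, and consider the cylinder of $Y$ in some rational direction, of circumference $l$. Each $k$-cycle of its monodromy gives an annulus in $X$. After scaling $X$ to area one, this annulus has area $k/D$ and circumference $kl/\sqrt D$. Every cylinder of $X$ is a union of such annuli with the same circumference.

Since $\PSL(2,\Z)$ is transitive on rational directions, the mean number $\bar a_k$ of $k$-cycles over the orbit is the same in all these directions. The mean of $N(\cdot,R)$ is therefore
\[
\sum_k\bar a_k\,\frac kD\;c(Y)\,\pi\Big(\frac{R\sqrt D}{k}\Big)^2=c(Y)\,\pi R^2\sum_k\frac{\bar a_k}{k}.
\]
The last assertion follows from~\eqref{eq:EKZ}.
\end{proof}

We first study $\alpha$ when the condition involving $\sigma_0$ is dropped. Let $\E_m$ be the expectation when $\alpha$ is the product of two independent uniform matchings of $2m$ points. Put
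\[
b_m=\E_m[S],\qquad \beta_\mu(m)=\E_m[P_\mu],\qquad \gamma_\mu(m)=\E_m[P_\mu\,(S-b_m)].
\]
For a symmetric function $f$, put
\[
U(f)=\big\langle f,\ e^{\sum_k x_k^2/2k}\big\rangle,\qquad
V(f)=\Big\langle f,\ e^{\sum_k x_k^2/2k}\sum_k\frac{2x_k+x_k^2}{k^2}\Big\rangle .
\]
The elements $x_1^2$, $x_2$, $x_1^2x_2$, $x_4$ have squared norms $2,2,4,4$. Hence
\begin{equation}\label{eq:values}
\begin{gathered}
U(x_1^2)=1,\qquad U(x_2)=0,\\
V(x_1^2)=2,\qquad V(x_2)=1,\qquad V(x_1^2x_2)=1,\qquad V(x_4)=\tfrac12 .
\end{gathered}
\end{equation}

\begin{lemm}\label{lemm:moments}
\begin{enumerate}
\item For $m\ge1$ we have $0\le b_m\le2$ and
\[
b_m-b_{m+1}=\frac{2}{(m+1)(2m+1)}\sum_{i=2}^m\frac1{2i-1}=\frac{\log m+O(1)}{2m^2}.
\]
\item For $|\mu|\le100$ we have $\beta_\mu(m)=U(s_\mu)+O(1/m)$ and $\gamma_\mu(m)=V(s_\mu)+O(1/m)$. Both change by $O(m^{-2}\log m)$ when $m$ increases by one.
\item For every $\lambda$ we have $|\E_m[\chi_\lambda]|+|\E_m[\chi_\lambda S]|=O(m^3)$.
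\end{enumerate}
\end{lemm}

\begin{proof}
The union of two matchings consists of polygons, and each $2k$-gon gives two $k$-cycles of $\alpha$. Let $c_k$ be the number of $2k$-gons. On $2k$ points there are $(2k-1)!$ pairs of matchings that form a single polygon. The exponential formula gives the classical identity
\begin{equation}\label{eq:ewens}
\sum_m u_mv^m\,\E_m\Big[\prod_k\theta_k^{c_k}\Big]=\exp\Big(\sum_k\frac{\theta_kv^k}{2k}\Big).
\end{equation}
Inserting $S=\sum 2c_k/k$ in the expectation multiplies the right side by $\sum_k\theta_kv^k/k^2$.

(1) Taking all $\theta_k=1$ gives $f(v):=\sum u_mb_mv^m=(1-v)^{-1/2}\sum v^k/k^2$. Therefore
\[
(1-v)f'-\tfrac12f=-v^{-1}(1-v)^{1/2}\log(1-v).
\]
The coefficient of $v^m$ on the left is $(m+1)u_{m+1}(b_{m+1}-b_m)$. The one on the right is found by differentiating the binomial series of $(1-v)^a$ at $a=1/2$. It equals
\[
\frac{2u_{m+1}}{2m+1}\Big(1-\sum_{i=1}^m\frac1{2i-1}\Big).
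\]
This gives the formula. The bound $b_m\le2$ follows because $b_1=2$.

(2) Take $\theta_k=(1+x_k)^2$, and set
\[
G(v)=\exp\sum_k\Big(\frac{(2x_k+x_k^2)v^k}{2k}-\frac{x_k}{k}\Big).
\]
Define two polynomials in $v$ by
\[
\sum_iU_iv^i=\langle s_\mu,G(v)\rangle,\qquad
\sum_iV_iv^i=\Big\langle s_\mu,\ G(v)\sum_k\frac{(2x_k+x_k^2)v^k}{k^2}\Big\rangle .
\]
Their values at $v=1$ are $U(s_\mu)$ and $V(s_\mu)$. By~\eqref{eq:charpoly} and~\eqref{eq:ewens},
\[
\beta_\mu(m)=\sum_iU_i\frac{u_{m-i}}{u_m},\qquad
\gamma_\mu(m)=\sum_i\big(V_i+U_i\,(b_{m-i}-b_m)\big)\frac{u_{m-i}}{u_m}.
\]
Each $u_{m-i}/u_m$ is a rational function of $m$ tending to $1$. The claim now follows from~(1).

(3) We have $\E_m[\chi_\lambda]=\chi_\lambda(\iota)^2/\chi_\lambda(1)$, which is at most $1/u_m$ by (C1). By~\eqref{eq:ewens},
\[
\E_m[\chi_\lambda S]=\sum_{k=1}^m\frac1{k^2}\,\frac{u_{m-k}}{u_m}\,\E_{m-k}[\psi_k],
\]
where $\psi_k(\alpha)$ is the value of $\chi_\lambda$ at $\alpha$ with two $k$-cycles added. By the Murnaghan--Nakayama rule, $\psi_k$ is a signed sum of at most $4m^2$ irreducible characters. So the sum is $O(m^2u_m^{-2})=O(m^3)$.
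\end{proof}

\subsection{Inversion by characters}

Put
\begin{equation}\label{eq:M}
M_m=\frac{2\,((2m-1)!!)^3}{(2m)!}=2^{m+1}\,m!\,u_m^2,
\end{equation}
and, for a partition $\tau$ of $2m$,
\[
z(\tau)=\frac{|\T(\tau)|}{M_m},\qquad y(\tau)=\frac1{M_m}\sum_{\T(\tau)}\big(S(\alpha)-b_m\big).
\]
We call $\tau$ \emph{admissible} if $\ell(\tau)\equiv m\pmod2$, at most one part equals $2$, and at most $m^{1/12}$ parts equal $1$. We write $P_\mu(\tau)$ for the value of $P_\mu$ at the cycle counts of $\tau$. Finally, let
\[
\omega_\mu(m)=\frac{P_\mu(0,m,0,\dots)}{P_\mu(2m,0,0,\dots)}.
\]
This is a rational function of $m$ of degree at most $-\lceil|\mu|/2\rceil$.

\begin{lemm}\label{lemm:expansion}
For admissible $\tau$ and large $m$,
\begin{align*}
z(\tau)&=1+\sum_{1\le|\mu|\le100}P_\mu(\tau)\,\omega_\mu(m)\,\beta_\mu(m)+O(m^{-3}),\\
y(\tau)&=\sum_{1\le|\mu|\le100}P_\mu(\tau)\,\omega_\mu(m)\,\gamma_\mu(m)+O(m^{-3}).
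\end{align*}
\end{lemm}

\begin{proof}
A triple in $\T(\tau)$ is the same as a pair of matchings $\sigma_2,\sigma_3$ for which $\sigma_0^{-1}\alpha^{-1}$ is a matching. Expand the indicator function of the matchings in characters, and average over the conjugates of $\alpha$. For every class function $F$ we get
\[
\frac1{M_m}\sum_{\T(\tau)}F(\alpha)=\frac12\sum_\lambda\frac{\chi_\lambda(\sigma_0)\chi_\lambda(\iota)}{\chi_\lambda(1)}\,\E_m[\chi_\lambda F].
\]
Take $F=1$ and $F=S-b_m$.

By (C1), (C2) and Lemma~\ref{lemm:moments}(3), the term indexed by $\lambda$ is $O(m^4\chi_\lambda(1)^{-1/10})$. By (C3), the partitions whose first row and first column are both shorter than $2m-100$ contribute $O(m^{-3})$.

The remaining partitions are the $(2m-|\mu|,\mu)$ with $|\mu|\le100$, and their transposes. Transposing does not change a term, since $\alpha$ is even and $\sigma_0$ has the same sign as $\iota$. This cancels the factor $1/2$. The empty $\mu$ contributes $1$ to $z$ and $0$ to $y$.
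\end{proof}

\subsection{Comparison of the two degrees}

\begin{lemm}\label{lemm:compare}
\begin{enumerate}
\item Let $\tau$ be an admissible partition of $2m$ with $p$ parts equal to $1$, and let $J=p+1$. Then
\[
z(\tau)=1+O(J/m),\qquad y(\tau)=\frac{p^2}{4m}+O(J/m).
\]
\item Under the hypotheses of Theorem~\ref{theo:gap}, with $J=p+1$,
\[
z(\nu^+)-z(\nu)=\frac1{2n}+O(J^2/n^2),\qquad y(\nu^+)-y(\nu)=\frac1n+O(J/n^2).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $m$ is large, so that $J^3\le m$. Expand the polynomials $P_\mu$ of Lemma~\ref{lemm:expansion} into monomials, and let $r=|\mu|$.

Consider a monomial of degree $j$ in $a_1$, degree $t$ in $a_2$, and total degree $i$ in the other variables. Then $j+2t+3i\le r$, and its value at $\tau$ is $O(J^jm^i)$. Its term in Lemma~\ref{lemm:expansion} is therefore $O(J^jm^{-w})$, where $w=\lceil r/2\rceil-i$. The integer $w$ satisfies
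\begin{equation}\label{eq:w}
w\ge1,\qquad w\ge t+\frac{i+j}2 .
\end{equation}

For $r=2$ we have $s_{(2)}+s_{(1,1)}=x_1^2$ and $s_{(2)}-s_{(1,1)}=x_2$, and
\begin{align*}
P_{(2)}&=\tfrac12a_1(a_1-3)+a_2, & \omega_{(2)}(m)&=\frac1{2m-3},\\
P_{(1,1)}&=\tfrac12(a_1-1)(a_1-2)-a_2, & \omega_{(1,1)}(m)&=\frac{-1}{2m-1}.
\end{align*}

(1) By~\eqref{eq:w}, the terms with $w\ge2$ are $O(J^4/m^2)$, hence $O(J/m)$. So are those with $w=1$ and $j\le1$. Only the monomial $a_1^2$ with $r=2$ remains. It contributes
\begin{equation}\label{eq:poles}
\frac{p^2}2\Big(\frac{\gamma_{(2)}(m)}{2m-3}-\frac{\gamma_{(1,1)}(m)}{2m-1}\Big)=\frac{p^2}{4m}V(x_2)+O(J^2/m^2)
\end{equation}
to $y$, and the same with $\beta$ and $U$ to $z$. Now use~\eqref{eq:values}.

(2) First consider the monomials with $t=0$. They take the same value at $\nu$ and $\nu^+$. By Lemma~\ref{lemm:moments}(2), their terms change by $O(J^jn^{-w-1})$ when $m$ goes from $n$ to $n+1$. By~\eqref{eq:w}, this is $O(J/n^2)$ except for $a_1^2$ with $r=2$. That term changes by $O(J^2/n^2)$ in $z$. In $y$, the left side of~\eqref{eq:poles} and Lemma~\ref{lemm:moments}(2) show that it changes by
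\begin{equation}\label{eq:first}
-\frac{p^2}{4n^2}+O(J/n^2).
\end{equation}

The monomials with $t\ge1$ vanish at $\nu$. By~\eqref{eq:w}, their terms at $\nu^+$ are $O(J/n^2)$, with two exceptions.

The first exception is $a_2$ with $r=2$. Up to $O(n^{-2})$, it contributes $U(x_1^2)/2n=1/2n$ to $z$ and $V(x_1^2)/2n=1/n$ to $y$.

The second is $a_1^2a_2$ with $r=4$. It contributes $O(J^2/n^2)$ to $z$. By~\eqref{eq:charpoly}, its coefficient in $P_\mu$ is $\chi_\mu(2,1,1)/2$, and
\[
\omega_\mu(n+1)=\frac{3\,\chi_\mu(2,2)}{4n^2\,\chi_\mu(1)}+O(n^{-3}).
\]
The character table of $\Sym_4$ gives
\[
\sum_{|\mu|=4}\frac{\chi_\mu(2,1,1)\chi_\mu(2,2)}{\chi_\mu(1)}\,s_\mu
=s_{(4)}-\frac{s_{(3,1)}}3+\frac{s_{(2,1,1)}}3-s_{(1^4)}=\frac{x_1^2x_2+2x_4}3 .
\]
By~\eqref{eq:values}, $V$ takes the value $2/3$ on this function. So the monomial contributes
\[
\frac{p^2}{2}\cdot\frac{3}{4n^2}\cdot\frac23+O(J^2/n^3)=\frac{p^2}{4n^2}+O(J^2/n^3)
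\]
to $y$. This cancels the main term of~\eqref{eq:first}.
\end{proof}

\section{Exceptional covers}\label{sect:exceptional}

We now remove the covers that do not belong to $\Q$. Throughout this section, $n$ is large, $p\le n^{1/100}$ and $J=p+1$. The partition $\tau$ is $\nu$ or $\nu^+$, and $2N$ is its size.

The \emph{mass} of a subset of $\T(\tau)$ is the sum of $(1+S(\alpha))/M_N$ over that subset. Since $0\le b_N\le2$, deleting a subset changes $z(\tau)$ and $y(\tau)$ by at most a constant times its mass. Note that $S\le2N$.

\subsection{Disconnected covers}

The components of a cover correspond to the orbits of the group generated by the $\sigma_i$. Each orbit is a union of cycles of $\sigma_0$, and $S$ is additive over orbits. A cycle is \emph{long} if it has length at least three.

For $m\le N/2$, formula~\eqref{eq:M} and the inequality $u_mu_{N-m}\le u_N$ give
\begin{equation}\label{eq:ratios}
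\frac{M_{N-m}}{M_N}=O(n^{-m}),\qquad \frac{M_mM_{N-m}}{M_N}\le2\binom Nm^{-1}.
\end{equation}
The complement of an orbit of size $2m\le N$ has admissible type, so Lemma~\ref{lemm:compare}(1) applies to it.

\begin{lemm}\label{lemm:large}
The triples with an orbit of size $2m$, for some $m$ with $100\le m\le N/2$, have mass $O(n^{-3})$.
\end{lemm}

\begin{proof}
It is enough to show that their number is $O(n^{-4}M_N)$.

Suppose first that $m\le n^{1/7}$. An orbit with $i$ long cycles and $j$ fixed points of $\sigma_0$ has $3i+j\le2m$. It can be chosen in at most $2n^ip^j\le2n^{2m/3}$ ways, and there are $O(m^2)$ pairs $(i,j)$. There are at most $(2m)^{2m}$ triples on the orbit and $O(M_{N-m})$ on its complement. By~\eqref{eq:ratios}, the total is
\[
O\big(m^2\,(4m^2n^{-1/3})^m\,M_N\big)=O\big(m^2\,(4n^{-1/21})^m\,M_N\big).
\]
The sum over $m\ge100$ is $O(n^{-4}M_N)$.

Suppose now that $n^{1/7}<m\le N/2$. Then $p\le m^{1/12}$, so the type of the orbit is also admissible. Hence $O(M_mM_{N-m})$ triples have a given orbit. The orbit contains at most $2m/3$ long cycles, out of at most $2N/3$.

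Let $H(x)=-x\log x-(1-x)\log(1-x)$. The usual entropy bounds show that there are at most $2^{p+1}e^{2NH(m/N)/3}$ possible orbits, and that $\binom Nm\ge e^{NH(m/N)}/(N+1)$. Also $NH(m/N)\ge m\log2$. By~\eqref{eq:ratios}, the total is $O(n\,2^{p-m/3}M_N)$. The sum over $m>n^{1/7}$ is again $O(n^{-4}M_N)$.
\end{proof}

Let $z^c$ and $y^c$ be the sums defining $z$ and $y$, restricted to connected covers.

\begin{lemm}\label{lemm:connected}
We have $z^c(\nu)=1+O(J/n)$ and $y^c(\nu)=O(J^2/n)$. Moreover,
\[
z^c(\nu^+)-z^c(\nu)=O(J^2/n^2),\qquad y^c(\nu^+)-y^c(\nu)=-\frac{p^2}{8n^2}+O(J/n^2).
\]
\end{lemm}

\begin{proof}
A disconnected cover has an orbit of size $2m$ with $m\le N/2$. By Lemma~\ref{lemm:large}, we need only consider $m<100$.

Let $A$ be such an orbit. Suppose that it contains $i$ long cycles, $j$ fixed points and $t\le1$ two-cycles of $\sigma_0$, and that its component has genus $h$. Define its \emph{order} by
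\[
w=m-i=2h-2+j+t .
\]
There are $O(n^iJ^j)$ sets $A$ with given $(m,i,j,t)$. By~\eqref{eq:ratios} and Lemma~\ref{lemm:compare}(1), the triples having one of them as an orbit have mass $O(J^jn^{-w})$.

The orders of the singularities on the component add up to $4h-4$. So $h=0$ forces $j\ge4$. If $h=1$, then either $i=j=0$ or $j\ge2$, since no meromorphic function on a torus has just one simple pole. It follows that:
\begin{itemize}
\item $w\ge1$ and $j\le w+2$;
\item $w=1$ only when $A$ is the two-cycle of $\nu^+$;
\item $w=2$ forces $t=0$.
\end{itemize}
The triples with an orbit of order at least three therefore have mass $O(J^5/n^3)$. The same count, applied to two disjoint sets, gives this bound for the triples with two orbits of order at most two, even when they are counted once for each such pair. Up to $O(J^5/n^3)$, the contribution of disconnected covers is thus the sum of the contributions of the individual sets $A$ of order one or two.

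\emph{Order two.} Let $Z_A$ be the number of transitive triples on $A$, and let $B_A$ be the sum of $S$ over them. By Lemmas~\ref{lemm:moments}(1) and~\ref{lemm:compare}(1), the triples having $A$ as an orbit contribute
\[
\frac{M_{N-m}}{M_N}\big(Z_A+O(J^2/n)\big)\qquad\text{and}\qquad\frac{M_{N-m}}{M_N}\big(B_A+O(J^2/n)\big)
\]
to $z(\tau)$ and $y(\tau)$, respectively. The sum of $M_{N-m}/M_N$ over these sets $A$ is $O(J^4/n^2)$.

Since $t=0$, the same sets occur for $\nu$ and $\nu^+$. The ratio $M_{N-m}/M_N$ changes by a factor $1+O(1/n)$ from $N=n$ to $N=n+1$. So the total contributions of order two are $O(J^4/n^2)$, and they differ between $\nu$ and $\nu^+$ by $O(J^6/n^3)$.

\emph{Order one.} This case occurs only for $\nu^+$. There is exactly one triple on $A$. For this triple $\alpha$ is the identity of $A$, so it adds $2$ to $S$. The complement of $A$ has type $\nu$, and
\[
\frac{M_n}{M_{n+1}}=\frac{2n+2}{(2n+1)^2}=\frac1{2n}+O(n^{-2}).
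\]
By Lemma~\ref{lemm:compare}(1), the contribution to $z(\nu^+)$ is
\[
\frac{M_n}{M_{n+1}}\,z(\nu)=\frac1{2n}+O(J/n^2),
\]
and the contribution to $y(\nu^+)$ is
\[
\frac{M_n}{M_{n+1}}\Big((2+b_n-b_{n+1})\,z(\nu)+y(\nu)\Big)=\frac1n+\frac{p^2}{8n^2}+O(J/n^2).
\]

Subtract all these contributions from the formulas of Lemma~\ref{lemm:compare}. Since $J^6\le n$, the lemma follows.
\end{proof}

\subsection{Squares and hyperelliptic components}

By Lanneau's theorem, a connected cover outside $\Q$ either carries the square of an Abelian differential or lies in a hyperelliptic component.

\begin{lemm}\label{lemm:other}
The connected covers outside $\Q$ have mass $O(n^{-3})$.
\end{lemm}

\begin{proof}
Suppose that the differential is a square. Then the cover factors through the torus. So the sheets split into two halves that are exchanged by every $\sigma_i$. All parts of $\tau$ are then even, which gives $\ell(\tau)\le N/2+1$. Hence at most $2^{N/2+1}$ splittings are compatible with $\sigma_0$.

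Fix a splitting and one of its halves, $W$. The permutations $\alpha'=\sigma_1\sigma_2$ and $\alpha=\sigma_2\sigma_3$ preserve $W$. Their restrictions to $W$ determine the triple. Indeed, a matching that exchanges the halves is determined by its restriction to either of them, and
\[
\sigma_3=\alpha'^{-1}\sigma_0^{-1},\qquad \sigma_2=\alpha\sigma_3,\qquad \sigma_1=\alpha'\sigma_2 .
\]
Moreover $\alpha'\alpha^{-1}\alpha'^{-1}\alpha=\sigma_0^{-2}$. The number of pairs in $\Sym_N$ with a given commutator $\sigma$ is $N!\sum_\lambda\chi_\lambda(\sigma)/\chi_\lambda(1)$, which is at most $N!\,e^{O(\sqrt N)}$. By~\eqref{eq:M}, the squares have mass at most $2^{-N/2}e^{O(\sqrt N)}$.

Suppose now that the cover lies in a hyperelliptic component. Then $\ell(\tau)\le5$. So the centralizer of $\sigma_0$ has order $O(n^5)$, and this bounds the number of triples that define a given cover.

The cover is tiled by the preimages of the two square faces of $Y$. The differential and any one singularity determine this tiling, so the hyperelliptic involution preserves it. Divide each square into four. The quotient by the involution is then a quadrangulation of the sphere with $O(n)$ faces, and the branch points are among its vertices.

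There are $e^{O(n)}$ such quadrangulations~\cite{Tu}, and $e^{O(n)}$ choices of branch points. These data determine the tiled surface. The map to $Y$ is then determined by its restriction to one square. So there are $e^{O(n)}$ covers of this kind, and their mass is at most $e^{O(n)}/N!$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:gap}}

Let $z^\circ$ and $y^\circ$ be the sums defining $z$ and $y$, restricted to the covers that lie in $\Q$. By Lemma~\ref{lemm:other}, they satisfy the estimates of Lemma~\ref{lemm:connected}. In particular, $z^\circ(\nu)$ and $z^\circ(\nu^+)$ equal $1+O(J/n)$, so both families are non-empty.

Each family is a union of $\PSL(2,\Z)$-orbits. The number of triples that define a given cover is inversely proportional to its number of automorphisms, which is constant along an orbit. Lemma~\ref{lemm:lift} therefore gives
\[
L_0=\kappa+\frac12\Big(b_n+\frac{y^\circ(\nu)}{z^\circ(\nu)}\Big),\qquad
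L_1=\kappa+\frac12\Big(b_{n+1}+\frac{y^\circ(\nu^+)}{z^\circ(\nu^+)}\Big).
\]
By the estimates of Lemma~\ref{lemm:connected},
\begin{align*}
\frac{y^\circ(\nu^+)}{z^\circ(\nu^+)}-\frac{y^\circ(\nu)}{z^\circ(\nu)}
&=\frac{y^\circ(\nu^+)-y^\circ(\nu)}{z^\circ(\nu^+)}-y^\circ(\nu)\,\frac{z^\circ(\nu^+)-z^\circ(\nu)}{z^\circ(\nu)\,z^\circ(\nu^+)}\\
&=-\frac{p^2}{8n^2}+O(J/n^2).
\end{align*}
Combining this with Lemma~\ref{lemm:moments}(1), we obtain
\[
L_0-L_1=\frac{\log n}{4n^2}+\frac{p^2}{16n^2}+O(J/n^2).
\]
This proves Theorem~\ref{theo:gap}, and with it Theorem~\ref{theo:main}. \qed

\begin{rema}
We have not tried to optimize the exponent $1/100$. However, the expansion in Lemma~\ref{lemm:compare} proceeds in powers of $p^2/n$, so this argument cannot reach strata with more than about $\sqrt n$ poles. Whether all such strata of large genus are varying, apart from the hyperelliptic components, is left open.
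\end{rema}

\end{document}
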